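\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Adjoint $\mathcal L$-invariants over multiquadratic fields]{Hilbert modular families over multiquadratic fields and the non-vanishing of adjoint $\mathcal L$-invariants}
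\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field with $r$ places above an odd prime $p$. In a $p$-adic family of Hilbert modular forms over $F$, Hida's formula expresses Greenberg's $\cL$-invariant of the adjoint representation as an $r\times r$ Jacobian determinant, formed from the $U_v$-eigenvalues and the weights. This determinant is conjectured not to vanish identically. We prove the conjecture for the $r$-dimensional family through the base change of an elliptic eigenform to any real multiquadratic field. The number $r$ can be arbitrarily large, ordinary families are included, and there is no hypothesis on the residual representation. We also treat cyclic cubic and quartic fields, under a condition on the coefficient field. The proof uses no transcendence theory. It combines the archimedean sizes of Hecke eigenvalues with a theorem of Borsuk--Ulam type for equivariant analytic maps, which we prove using mod $2$ equivariant Chow groups.
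\end{abstract}
\maketitle

\section{Introduction}

\subsection{The trivial zero of the adjoint}
Let $F$ be a totally real field and let $S$ be the set of its places above $p$. The adjoint representation of an ordinary Hilbert modular form over $F$ has one trivial zero for each $v\in S$. Greenberg \cite{Gre94} attached an $\cL$-invariant to this situation, which is expected to be non-zero. Hida \cite{Hid04,Hid06} computed it, under hypotheses on the deformation ring. Up to a non-zero factor, it is the value at the given form of
\[
J=\det\left(\frac{\partial\log a_v}{\partial k_{v'}}\right)_{v,v'\in S},
\]
where $a_v$ is the $U_v$-eigenvalue in the Hida family through the form and there is one weight variable $k_{v'}$ for each place above $p$. The same determinant governs the order of the trivial zero of the characteristic power series of the adjoint Selmer group of the family over the cyclotomic $\Z_p$-extension \cite{Hid00}.

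When $|S|=1$, the function $J$ is not identically zero for a simple reason: the complex absolute value of $a_v$ grows with the weight, so $a_v$ is not constant. When $|S|>1$, one has to exclude every \emph{analytic} relation between the $a_v$, whereas archimedean sizes only exclude algebraic relations. In this paper we overcome this difficulty for families which have an elementary abelian $2$-group $G$ of symmetries acting transitively on $S$. The main examples are the families through base changes from $\Q$ to multiquadratic fields (Theorem \ref{main}).

The argument runs as follows. For each character $\chi\neq1$ of $G$ we form a linear combination $f_\chi$ of the functions $\log a_v$ on which $G$ acts through $\chi$. By letting the weight grow at half of the places while fixing it at the others, we see that $f_\chi$ is non-zero on the fixed locus of $\ker\chi$. We then cut down weight space by the equations $f_\chi=0$, one at a time, keeping one irreducible component at each stage. Each cut contributes $1$ to the rank of the Jacobian matrix. The danger is that we arrive too early at a component on which all the remaining $f_\chi$ vanish. To avoid this we attach to each $G$-orbit of components of codimension $j$ a polynomial of degree $j$ over $\mathbb F_2$, which is divisible by $\chi$ whenever $f_\chi$ vanishes on the orbit. The components can be chosen so that this polynomial is never zero. It then has at most $j$ linear factors, and the process continues until all the characters have been used.

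\subsection{The non-vanishing conjecture}
Precise definitions are given in Section \ref{sec:families}. For now we recall that a refined Hilbert modular form of small slope, with distinct Frobenius eigenvalues at each $v\in S$, lies in a canonical family with one weight variable for each $v\in S$. We call such a refined form \emph{good}. The following statement is the generic form of Greenberg's prediction. In the ordinary case it goes back to the work of Hida cited above.

\begin{conjecture}\label{conj}
The function $J$ is not identically zero on the family through a good refined form.
\end{conjecture}

We prove the following cases of it in Section \ref{sec:proof}.

\begin{theorem}\label{main}
Let $p$ be an odd prime. Let $f$ be an elliptic newform of weight $k\ge2$ which is Iwahori-spherical at $p$, together with a choice of $U_p$-eigenvalue $\alpha$. Let $F$ be a real abelian field such that the base change of $(f,\alpha)$ to $F$ is good; this is automatic if $\alpha$ is a $p$-adic unit. Let $G$ be the quotient of $\Gal(F/\Q)$ by the decomposition group at $p$. Suppose that one of the following holds.
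\begin{enumerate}
\item $G$ is killed by $2$. This is the case for every $p$ if $F=\Q(\sqrt{m_1},\dots,\sqrt{m_n})$.
\item $G$ is cyclic of order $m\in\{3,4\}$, and the field generated over $\Qp$ by $\alpha$ and the Hecke eigenvalues of $f$ contains no primitive $m$-th root of unity.
\end{enumerate}
Then Conjecture \ref{conj} holds for the family through the base change of $(f,\alpha)$. Moreover, $J$ vanishes at only $O(X^{|S|-1})$ of the $\asymp X^{|S|}$ classical members of this family with all weights at most $X$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In a Coleman family of Iwahori level and constant slope, every member of sufficiently large weight has good base change. The base field $\Q$ can be replaced by any totally real field with a single place above $p$; see Corollary \ref{cor:sym}.
\item Apart from the case $|S|=1$ (for which see \cite{Hid04,Hid11,Mok12}), the earlier general results that we know of rest on transcendence theory. For elliptic curves with multiplicative reduction at all places above a totally split $p$, the $\cL$-invariant is a product of Tate $\cL$-invariants \cite{Hid09}, and these are non-zero by \cite{BDGP96}. For CM forms it is a determinant of logarithms of algebraic numbers \cite{Hid06}. Theorem \ref{main} needs neither feature. For example, it applies to the elliptic curve $X_0(11)$ with $p=13$ and $F=\Q(\sqrt3,\sqrt{10},\sqrt{17})$. Here $|S|=8$, and no member of the family is Steinberg at a place above $p$, because $a_{13}=4\not\equiv\pm1\pmod{13}$.
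\item For non-ordinary forms the $\cL$-invariant was defined by Benois \cite{Ben11}; see \cite{Mok12,Ros15} for its relation to derivatives of Hecke eigenvalues. Our results concern the determinant $J$. The expression in \cite[Thm.~A]{HJ17} is instead a product of derivatives in a single direction of weight space. The two agree, up to normalisation, when the Jacobian matrix is diagonal.
\item We do not prove Conjecture \ref{conj} for families without symmetry. Nor do we prove that $J$ is non-zero at the base change of $f$ itself. Along the line of parallel weights, $J$ factors as a product over the characters of $G$, and we cannot show that the factors for $\chi\ne1$ are non-zero. The proof is arranged so as to avoid this question.
\end{enumerate}
\end{remark}

\section{Families and their Jacobians}\label{sec:families}

\subsection{Notation}
We fix an odd prime $p$ and an isomorphism $\iota:\overline{\Q}_p\to\C$. Let $F$ be totally real, let $S$ be the set of its places above $p$, and put $r=|S|$. For $v\in S$ we write $d_v=[F_v:\Qp]=e_vf_v$ and $q_v=p^{f_v}$. Through $\iota$, each real embedding $\tau$ of $F$ determines a place in $S$.

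A weight consists of integers $k_\tau\ge2$ and $w$, all of the same parity. We only consider weights for which $k_\tau$ depends only on the place $v$ determined by $\tau$, and we denote this common value by $k_v$.

Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\mathbb A_F)$ of such a weight, with $\pi_v$ Iwahori-spherical for all $v\in S$. We normalise its Galois representation to have Hodge--Tate weights $(w-k_v+2)/2$ and $(w+k_v)/2$ at $v$, the cyclotomic character having weight $-1$. Let $\alpha_v,\beta_v$ be the eigenvalues of geometric Frobenius on the Weil--Deligne representation at $v$, ordered so that $\alpha_v$ occurs on the kernel of the monodromy operator. We call $x=(\pi,(\alpha_v)_{v\in S})$ a \emph{refined form}, and set
\[
a_v(x)=\alpha_v^{e_v}\,p^{d_v(k_v-w-2)/2}.
\]
This is the eigenvalue of the integrally normalised Hecke operator attached to $\mathrm{diag}(p,1)\in\GL_2(F_v)$. For unramified $v$ it is the usual $U_v$-eigenvalue.

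The representation $\pi_v$ is generic, and unitary up to the twist determined by $w$. Hence $q_v^{w/2}\le|\iota\alpha_v|\le q_v^{w/2+1}$, and so
\begin{equation}\label{size}
p^{d_v(k_v-2)/2}\le|\iota a_v(x)|\le p^{d_vk_v/2}.
\end{equation}

We say that $x$ is \emph{good} if $\alpha_v\ne\beta_v$ and $v_p(a_v(x))<k_v-1$ for all $v\in S$. We write $E_x$ for the field generated over $\Qp$ by the $\alpha_v$ and the Hecke eigenvalues of $\pi$ at the unramified places.

\subsection{Families}
\begin{definition}\label{def:family}
Let $x$ be a refined form of weight $((k_v),w)$ and let $E/\Qp$ be finite. A \emph{family through $x$ over $E$} consists of
\begin{itemize}
\item a polydisc $B=\{(s_v)_{v\in S}:|s_v|\le|M|\}$ over $E$, for some positive integer $M$;
\item units $a_v\in\mathcal O(B)^\times$ for $v\in S$, and functions $t_{\mathfrak l}\in\mathcal O(B)$ for the primes $\mathfrak l$ outside a finite set.
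\end{itemize}
We require that for each $s\in(M\Z_{\ge0})^S$ there is a refined form $x_s$ of weight $((k_v+2s_v),w)$ with $a_v(x_s)=a_v(s)$ and with $T_{\mathfrak l}$-eigenvalues $t_{\mathfrak l}(s)$, and that $x_0=x$. The $x_s$ are the \emph{classical members} of the family.

A group $G$ of permutations of $S$ acts on $B$ by $(gs)_{gv}=s_v$. The family is \emph{$G$-symmetric} if $a_{gv}(gs)=a_v(s)$ for all $g\in G$ and $v\in S$.
\end{definition}

The next proposition is our only input from the theory of eigenvarieties.

\begin{proposition}\label{prop:exist}
Let $x$ be a good refined form. Let $\Gamma$ be a group of automorphisms of $F$ which fix $x$, and let $G$ be its image in the group of permutations of $S$. Then there is a $G$-symmetric family through $x$ over $E_x$.
\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the prime-to-$p$ conductor of $\pi$, and let $\mathcal E$ be the eigenvariety of tame level $\mathfrak n$ built from overconvergent cohomology in the middle degree. We use the following known result (see \cite[\S2]{BDJ22} and \cite{BH24}, or \cite{Hid89} in the ordinary case). A good refined form $x$ gives a point of $\mathcal E$, with residue field $E_x$, at which $\mathcal E$ is \'etale over weight space. In a small enough neighbourhood of this point, every point with cohomological weight and small slope comes from a refined cuspidal automorphic representation.

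The weight map therefore has a unique local section through $x$ over $E_x$. We restrict it to the weights $((k_v+2s_v),w)$, with $s$ in a polydisc so small that the slopes are constant. Taking $M$ divisible by $p-1$ and by a large power of $p$, we obtain a family through $x$.

The group $\Gamma$ preserves $\mathfrak n$, so it acts on $\mathcal E$ by transport of structure. This action fixes $x$, covers the permutation action on the $s_v$, and permutes the functions $a_v$. Since the local section is unique, it is equivariant.
\end{proof}

Conjecture \ref{conj} refers to the family constructed in this proof. Given any family, we shrink $B$ so that $|a_v/a_v(0)-1|\le|p|$ for all $v$, and we put
\[
\ell_v=d_v^{-1}\log\bigl(a_v/a_v(0)\bigr),\qquad J=\det\left(\frac{\partial\ell_v}{\partial s_{v'}}\right)_{v,v'\in S}.
\]
This differs from the $J$ of the introduction by a non-zero constant. In a $G$-symmetric family given by Proposition \ref{prop:exist} we have $d_{gv}=d_v$, and hence
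\begin{equation}\label{equiv}
\ell_{gv}(gs)=\ell_v(s).
\end{equation}
From now on we include the condition $d_{gv}=d_v$ in the term `$G$-symmetric'.

\subsection{Varying the weight at some of the places}
For $T\subset S$ we write $1_T\in\Z^S$ for the characteristic function of $T$.

\begin{lemma}\label{lem:growth}
Let $T\subset S$ and $v\in T$. Then $\ell_v$ is non-constant on the line spanned by $1_T$. If $v'\notin T$, then $\ell_v-\ell_{v'}$ is not identically zero on this line.
\end{lemma}

\begin{proof}
Put $s=nM\cdot1_T$ and let $n\to\infty$. By \eqref{size}, $|\iota a_v(s)|$ tends to infinity, while $|\iota a_{v'}(s)|$ stays bounded. The logarithm is injective on the disc $|z-1|\le|p|$. So $\ell_v(s)=0$ would give $a_v(s)=a_v(0)$, and $\ell_v(s)=\ell_{v'}(s)$ would give
\[
\bigl(a_v(s)/a_v(0)\bigr)^{d_{v'}}=\bigl(a_{v'}(s)/a_{v'}(0)\bigr)^{d_v}.
\]
Both equations fail for large $n$.
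\end{proof}

\section{Equivariant functions on a polydisc}\label{sec:equivariant}
This section is independent of the previous one. We fix a finite extension $E$ of $\Qp$.

\subsection{Ranks along a divisor}
Let $Y$ be a reduced and irreducible $E$-affinoid, and let $\Lambda\subset\mathcal O(Y)$ be a finite-dimensional $E$-subspace. We write $\rk(\Lambda,Y)$ for the dimension of the span of $\{d\ell:\ell\in\Lambda\}$ in $\Omega^1_Y\otimes\Frac\mathcal O(Y)$. For a reduced and irreducible closed subspace $Y'\subset Y$, we define $\rk(\Lambda,Y')$ by restricting the functions to $Y'$.

\begin{lemma}\label{lem:divisor}
Suppose that $Y'$ has codimension one in $Y$, and that some non-zero $f\in\Lambda$ vanishes on $Y'$. Then $\rk(\Lambda,Y)\ge\rk(\Lambda,Y')+1$.
\end{lemma}

\begin{proof}
A finite surjective map of reduced irreducible affinoids is generically \'etale, so ranks are unchanged by pulling back along it. We may therefore replace $Y$ by its normalisation, and $Y'$ by a component of its preimage which maps onto $Y'$. Then $Y$ is smooth outside a subspace of codimension at least two.

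Put $c=\rk(\Lambda,Y')$, and choose $g_1,\dots,g_c\in\Lambda$ with independent differentials on $Y'$. At a general point $y\in Y'$ the following hold: both $Y$ and $Y'$ are smooth; the $dg_i$ are independent in the cotangent space of $Y'$; and $f=uz^e$, where $z$ is a local equation for $Y'$, $u$ is a unit and $e\ge1$. We extend $z,g_1,\dots,g_c$ to a system of local coordinates at $y$. In these coordinates
\[
\partial f/\partial z=z^{e-1}\,(eu+z\,\partial u/\partial z)\ne0,
\]
so $df\wedge dg_1\wedge\dots\wedge dg_c\ne0$.
\end{proof}

\subsection{The class of an orbit}\label{ssec:class}
Let $G=\{\pm1\}^n$. We regard its character group $\widehat G$ as an $\mathbb F_2$-vector space, so that $\Sym^*\widehat G$ is a polynomial ring over $\mathbb F_2$ in $n$ variables. Fix a set $\Phi$ of $N$ distinct non-trivial characters. They are pairwise non-proportional linear forms in this ring.

Let $D$ be the closed unit polydisc over $E$ with coordinates $t_1,\dots,t_c$ and $(x_\chi)_{\chi\in\Phi}$. We let $G$ act trivially on the $t_i$ and through $\chi$ on $x_\chi$. Thus $D^G$ is defined by the vanishing of all the $x_\chi$, and $D^{\ker\chi}$ by the vanishing of the $x_\psi$ with $\psi\ne\chi$. A function $f$ \emph{has character} $\chi$ if $f\circ g=\chi(g)f$ for all $g\in G$.

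Let $R$ be the localisation of $\mathcal O(D)$ at the prime ideal $(x_\chi)_{\chi\in\Phi}$. It is a regular local ring of dimension $N$, and it contains its residue field $K=\Frac E\langle t_1,\dots,t_c\rangle$. It is finite over the regular local ring $R_0$ obtained in the same way from $E\langle t_i,x_\chi^2\rangle$, on which $G$ acts trivially. For $\chi\in\Phi$ we put
\[
A_\chi=\Spec R/(x_\psi:\psi\ne\chi).
\]
This is the spectrum of a discrete valuation ring.

By an \emph{orbit of codimension $j$} we mean a reduced closed subscheme $Z\subset\Spec R$ whose irreducible components have codimension $j$ and are permuted transitively by $G$. A function with a character vanishes on one component of $Z$ if and only if it vanishes on all of them.

\begin{proposition}\label{prop:class}
One can attach to each orbit $Z$ of codimension $j$ an element $\cl(Z)\in\Sym^j\widehat G$, so that the following hold.
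\begin{enumerate}
\item $\cl(\Spec R)=1$.
\item Let $f\in R$ have character $\chi\ne1$, and suppose that $f$ does not vanish on $Z$. Let $Z_1,\dots,Z_h$ be the orbits of codimension $j+1$ whose union is $Z\cap\{f=0\}$. Then there are integers $m_i$ with $\sum_im_i\cl(Z_i)=\chi\cdot\cl(Z)$.
\item If $\chi\in\Phi$ and $Z$ does not contain $A_\chi$, then $\chi$ divides $\cl(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take the equivariant cycle class of $Z$, in the sense of Totaro \cite{Tot99} and Edidin--Graham \cite{EG98}, and restrict it to the closed point. Since $R$ is not of finite type over a field, we spell out the construction.

We only need intersection with pseudo-divisors \cite[\S\S2.3--2.5]{Ful98}, which is available for separated schemes of finite type over the regular base $\Spec R_0$ \cite[\S20.1]{Ful98}. A section $f$ of a line bundle $L$ on such a scheme gives, for each closed subscheme $V$, a map
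\[
D(f):\CH_i(V)\to\CH_{i-1}(V\cap\{f=0\}).
\]
These maps commute with each other and with push-forward along closed immersions. If $V$ is integral and $f|_V\ne0$, then $D(f)[V]$ is the divisor of $f|_V$. If $f|_V=0$, then $D(f)$ is the cap product with $c_1(L)$.

Let $U=(\mathbb A_K^{N+1}\setminus0)^n$, with the $i$-th factor of $G$ acting by sign on the $i$-th factor of $U$. This action is free. Put $Q=U/G$. It is the product of $n$ copies of the complement of the zero section in the line bundle $\mathcal O(-2)$ on $\mathbb P^N_K$, so
\[
\CH^*(Q)=\Z[h_1,\dots,h_n]/(2h_i,\,h_i^{N+1}).
\]
A character $\chi$ of $G$ defines a line bundle $L_\chi$ on $Q$, and the first Chern class of the bundle defined by the $i$-th projection is $h_i$. So $\chi\mapsto c_1(L_\chi)$ identifies $\Sym^j\widehat G$ with $\CH^j(Q)/2$ for $0\le j\le N$.

For a $G$-stable closed subscheme $Z\subset\Spec R$, put $Z^\natural=(Z\times_KU)/G$. The scheme $(\Spec R)^\natural$ is of finite type over $R_0$ and maps to $Q$. The closed point of $\Spec R$ gives a copy of $Q$ inside it, of codimension $N$. An element of $R$ with character $\chi$ is a section of the pullback of $L_\chi$, and the common zero locus of the sections $x_\chi$ is $Q$.

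If $Z$ is an orbit of codimension $j$, then $Z^\natural$ is integral of codimension $j$. We define
\[
\cl(Z)=\Bigl(\prod_{\chi\in\Phi}D(x_\chi)\Bigr)[Z^\natural]\in\CH^j(Q)/2=\Sym^j\widehat G.
\]

Part (1) holds because the $x_\chi$ are a regular system of parameters of $R$.

In part (2), $f$ vanishes at the closed point, since $\chi\ne1$ and $G$ acts trivially on $K$. We have $D(f)[Z^\natural]=\sum m_i[Z_i^\natural]$ for some integers $m_i$. Now apply $\prod_\psi D(x_\psi)$ to both sides. The right side becomes $\sum m_i\cl(Z_i)$. By commutativity the left side becomes $D(f)\cl(Z)$. This equals $\chi\cdot\cl(Z)$, because $f$ vanishes on $Q$.

In part (3), the set $Z\cap A_\chi$ consists of the closed point alone. Hence
\[
\gamma=\Bigl(\prod_{\psi\ne\chi}D(x_\psi)\Bigr)[Z^\natural]
\]
already lies in $\CH_*((Z\cap A_\chi)^\natural)=\CH_*(Q)$. Since $x_\chi$ vanishes on $Q$, we get $\cl(Z)=D(x_\chi)\gamma=\chi\cdot\gamma$.
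\end{proof}

\subsection{Constructing a flag}
We keep the notation of \S\ref{ssec:class}. The device of counting linear factors in the cohomology of an elementary abelian group comes from topology. It underlies Borel's formula for the dimensions of fixed point sets \cite{Bor60} and the Borsuk--Ulam theorems of Fadell and Husseini \cite{FH88}.

\begin{theorem}\label{thm:BU}
Let $\Lambda\subset\mathcal O(D)$ be a finite-dimensional subspace. Suppose that for each $\chi\in\Phi$ there is a function $f_\chi\in\Lambda$ with character $\chi$ which is not identically zero on $D^{\ker\chi}$. Then
\[
\rk(\Lambda,D)\ge\rk(\Lambda,D^G)+N.
\]
\end{theorem}

\begin{proof}
We construct orbits $Z_0\supset Z_1\supset\dots\supset Z_N$ and characters $\chi_0,\dots,\chi_{N-1}\in\Phi$ with the following properties: $Z_j$ has codimension $j$; $\cl(Z_j)\ne0$; and $f_{\chi_j}$ vanishes on $Z_{j+1}$ but not on $Z_j$.

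We start with $Z_0=\Spec R$. Suppose that $Z_j$ has been found and that $j<N$. A non-zero polynomial of degree $j$ is not divisible by $N$ pairwise non-proportional linear forms. So some $\chi_j\in\Phi$ does not divide $\cl(Z_j)$. By Proposition \ref{prop:class}(3), $Z_j$ contains $A_{\chi_j}$. The function $f_{\chi_j}$ is non-zero on $A_{\chi_j}$ by hypothesis, so it does not vanish on $Z_j$. The product $\chi_j\cdot\cl(Z_j)$ is non-zero, as $\Sym^*\widehat G$ is a domain. By Proposition \ref{prop:class}(2), one of the orbits making up $Z_j\cap\{f_{\chi_j}=0\}$ has non-zero class. We take it to be $Z_{j+1}$.

The orbit $Z_N$ is the closed point. Each irreducible component of $Z_{j+1}$ lies in an irreducible component of $Z_j$, so we can choose one component of each $Z_j$ to form a chain. The corresponding prime ideals of $\mathcal O(D)$ define reduced and irreducible closed subspaces
\[
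D=Y_0\supset Y_1\supset\dots\supset Y_N=D^G.
\]
Each has codimension one in the previous one, and $f_{\chi_j}$ vanishes on $Y_{j+1}$ but not on $Y_j$. Lemma \ref{lem:divisor} gives $\rk(\Lambda,Y_j)\ge\rk(\Lambda,Y_{j+1})+1$ for each $j$. We add these inequalities.
\end{proof}

\begin{remark}
It would not be enough to assume that each $f_\chi$ is non-zero. For $G=\{\pm1\}^2$ and coordinates $x,y,z$, the functions $x,y,xy$ have the three non-trivial characters and have rank $2$. On the other hand, the theorem makes no assumption on the order to which $f_\chi$ vanishes along $D^G$. This is what allows us to avoid the $\cL$-invariants of the quadratic twists of $\ad f$.
\end{remark}

\section{Non-vanishing of the Jacobian}\label{sec:proof}
We return to a family as in Definition \ref{def:family}, and we let $\Lambda$ be the $E$-span of the functions $\ell_v$. Then $J\ne0$ if and only if $\rk(\Lambda,B)=r$.

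\subsection{Elementary abelian $2$-groups}
\begin{theorem}\label{thm:two}
Let $G$ be an elementary abelian $2$-group of permutations of $S$, and suppose that the family is $G$-symmetric. Let $N$ be the number of non-trivial characters of $G$ which are trivial on the stabiliser of at least one $v\in S$. Then
\[
\rk(\Lambda,B)\ge\rk(\Lambda,B^G)+N\ge1+N.
\]
In particular, $J\ne0$ if $G$ is transitive on $S$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of characters in the statement. Take $\chi\in\Phi$ and put $H=\ker\chi$. Choose $v\in S$ whose stabiliser lies in $H$, and choose $g_0\in G\setminus H$. The orbit $Gv$ is the disjoint union of $T=Hv$ and $T'=g_0Hv$. Put
\[
e_\chi=1_T-1_{T'}\in\Z^S,\qquad f_\chi=\sum_{g\in G}\chi(g)\,\ell_{gv}\in\Lambda.
\]
The group $G$ acts on the vector $e_\chi$ through $\chi$. By \eqref{equiv}, $f_\chi$ has character $\chi$, and on $B^H$ it equals $|H|(\ell_v-\ell_{g_0v})$. Since $v\in T$ and $g_0v\notin T$, Lemma \ref{lem:growth} shows that $f_\chi$ is not identically zero on the line spanned by
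\[
1_T=\tfrac12(1_{Gv}+e_\chi).
\]

Let $D\subset B$ be a small polydisc around $0$ in the linear subspace spanned by the $G$-fixed vectors and the $e_\chi$. After rescaling its coordinates, $D$ is as in \S\ref{ssec:class}. The subspace $D^{\ker\chi}$ contains a disc in the line spanned by $1_T$, so $f_\chi$ is not identically zero on it. Theorem \ref{thm:BU} now gives
\[
\rk(\Lambda,B)\ge\rk(\Lambda,D)\ge\rk(\Lambda,B^G)+N.
\]
Lemma \ref{lem:growth} with $T=S$ gives $\rk(\Lambda,B^G)\ge1$.

Finally, a transitive abelian permutation group acts simply transitively. In that case $N=|G|-1=r-1$.
\end{proof}

\subsection{Cyclic groups of order $3$ and $4$}
Here the field of definition of the family takes the place of the counting argument. We use the principle, familiar from the theory of essential dimension \cite{RY00}, that an equivariant rational map to a projective variety produces fixed points in the target.

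\begin{proposition}\label{prop:cyclic}
Let $G=\langle\sigma\rangle$ be cyclic of order $m\in\{3,4\}$ and transitive on $S$. Suppose that the family is $G$-symmetric and that $E$ contains no primitive $m$-th root of unity. Then $J\ne0$.
\end{proposition}

\begin{proof}
We have $r=m$. Put $B_0=B^G$ if $m=3$, and $B_0=B^{\sigma^2}$ if $m=4$. In both cases $B_0$ has codimension two in $B$. Fix $v\in S$.

We first check that $\rk(\Lambda,B_0)=m-2$. By Lemma \ref{lem:growth}, the rank on the line $B^G$ is $1$. This settles $m=3$. If $m=4$, then $\ell_v-\ell_{\sigma v}$ vanishes on $B^G$. It does not vanish on $B_0$, by Lemma \ref{lem:growth} with $T=\{v,\sigma^2v\}$. So Lemma \ref{lem:divisor} gives rank $2$. We choose $g_1,\dots,g_{m-2}\in\Lambda$ with independent differentials on $B_0$.

Let $V\subset E^S$ be the kernel of $\sigma^2+\sigma+1$ if $m=3$, and of $\sigma^2+1$ if $m=4$. It is two-dimensional, and by the hypothesis on $E$ it has no $G$-stable line. The map $(c_u)_{u\in S}\mapsto\sum c_u\ell_u$ sends $V$ equivariantly into the ideal $I$ of $B_0$. Its image contains $\ell_v-\ell_{\sigma^2v}$, which is non-zero by Lemma \ref{lem:growth}. Let $e\ge1$ be maximal such that the image lies in $I^e$. The induced map
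\[
V\to I^e/I^{e+1}
\]
is equivariant and non-zero, hence injective.

Choose linear coordinates $t_1,\dots,t_{m-2},y,z$ with $I=(y,z)$. A basis of $V$ maps to non-zero binary forms $P_1,P_2$ of degree $e$ in $y,z$, with coefficients in $\mathcal O(B_0)$. Consider the Jacobian determinant of the $g_i$ and the two functions attached to this basis. Modulo $I^{2e-1}$, it equals
\[
\det\left(\frac{\partial g_i}{\partial t_j}\right)\Big|_{B_0}\cdot
\left(\frac{\partial P_1}{\partial y}\frac{\partial P_2}{\partial z}-\frac{\partial P_1}{\partial z}\frac{\partial P_2}{\partial y}\right).
\]
The first factor is non-zero.

Suppose that $J=0$. Then the second factor vanishes. By Euler's identity, two binary forms of the same positive degree with zero Jacobian are proportional, so $P_1/P_2\in\Frac\mathcal O(B_0)$. Thus $(P_1:P_2)$ defines a $G$-equivariant rational map from $B_0$ to the projective line of one-dimensional quotients of $V$. Since $B_0$ is smooth, this map is defined outside a subspace of codimension at least two. The disc $B^G$ has codimension at most one in $B_0$, so the map is defined at some $E$-point of $B^G$. Its value there is a $G$-stable one-dimensional quotient of $V$ over $E$. This is a contradiction.
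\end{proof}

\subsection{Classical points}
\begin{corollary}\label{cor:sym}
Let $x$ be a good refined form over a totally real field $F$. Let $\Gamma$ be a group of automorphisms of $F$ which fixes $x$ and is transitive on $S$, and let $G$ be its image in the group of permutations of $S$. Suppose that $G$ is killed by $2$, or that $G$ is cyclic of order $m\in\{3,4\}$ and $E_x$ contains no primitive $m$-th root of unity. Then Conjecture \ref{conj} holds for the family through $x$, and
\[
\#\{s\in(M\Z_{\ge0})^S:\ \max_vs_v\le X,\ J(s)=0\}=O(X^{r-1}).
\]
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{prop:exist}, together with Theorem \ref{thm:two} or Proposition \ref{prop:cyclic}.

For the second, let $b$ be a point of the compact set $(M\Z_p)^S$. The Taylor series of $J$ at $b$ is non-zero. Choose a non-zero $u\in\Z^S$ at which its lowest homogeneous term does not vanish. By the Weierstrass preparation theorem, $b$ has a neighbourhood in which $J$ has a bounded number of zeros on each line parallel to $u$. The integer points of $[0,X]^S$ lie on $O(X^{r-1})$ such lines. Finitely many of these neighbourhoods cover $(M\Z_p)^S$, which gives the bound.
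\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The base change $\pi$ of $f$ to $F$ exists by \cite{Lan80}. It is cuspidal because $k\ge2$ and $F$ is totally real. Its refinement is given by $\alpha_v=\alpha^{f_v}$, and with $w=k-2$ we have $a_v=\alpha^{d_v}$. If $\alpha$ is a unit, then $v_p(a_v)=0<k-1$ and $\beta_v$ is not a unit, so the refined form $x=(\pi,(\alpha_v))$ is good.

The group $\Gamma=\Gal(F/\Q)$ fixes $x$ and acts transitively on $S$, and its image in the group of permutations of $S$ is $G$. The field $E_x$ is contained in the field generated over $\Qp$ by $\alpha$ and the Hecke eigenvalues of $f$. So Corollary \ref{cor:sym} applies.
\end{proof}

\end{document}
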